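# Galois Conjugacy of Critical Orbit Types in Sub-Hyperbolic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that a mapping schema with several independent critical orbits can determine its realization up to Galois conjugacy. This holds for polynomials and rational maps of every degree $2^e$, and for cubic polynomials, when the critical points fall into different cycles along long tails whose lengths are distinct and non-resonant. In every other prime power degree we bound the number of Galois orbits in terms of the degree alone.*

## 1. Introduction.

The critical orbits of a post-critically finite map form a finite weighted graph, its mapping schema. Poirier [P] determined which schemata belong to polynomials (compare also [FKKPS]). Uniqueness fails badly, since one schema can have exponentially many realizations. However, by Thurston rigidity these maps are defined over $\overline{\mathbf Q}$, flexible Lattès maps aside, and $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ permutes them. The natural uniqueness question is whether they form a single Galois orbit. Milnor asked this for unicritical polynomials [M, Remark 3.5]. Here we study it when all the critical points move independently.

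**1.1 Definition: Schemata and Realizations.** A *mapping schema* is a finite set with a self-map and a non-negative integer weight at each point. A map $f$ *realizes* it if the schema is isomorphic to the union of the critical orbits of $f$, weighted by the local degree minus one. We fix $d=p^e$ with $p$ prime, and treat two cases together.

- In the *polynomial case*, $r=d-1$, and $\mathcal M$ is the space of affine conjugacy classes of polynomials of degree $d$. The point $\infty$ is left out of the schema.
- In the *rational case*, $r=2d-2$, and $\mathcal M$ is the space of Möbius conjugacy classes of rational maps of degree $d$.

Thus $r$ is both the number of critical points and the dimension of $\mathcal M$. We assume $r\ge2$. Realizations are regarded as points of $\mathcal M$.

**1.2 Definition: Separated Schemata.** Let $3\le m_1<m_2<\dots<m_r$ and $n_1,\dots,n_r\geq 2$. The *separated schema* with *tails* $m_i$ and *periods* $n_i$ has $r$ components. The $i$-th is the orbit of one vertex of weight 1, which enters a cycle of length $n_i$ after exactly $m_i$ steps. All other vertices have weight 0. We write
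$$k_i=m_i-1,\qquad q_i=d^{\,k_i}.$$

**1.3 Definition: Resonance.** A separated schema is *non-resonant* if, for each $i$, the distance from $2k_i$ to $n_i\mathbf Z$ is at least $C_d$. The constant $C_d$ depends only on $d$ and is chosen in Section 7. This condition forces $n_i\ge 2C_d$, and excludes fewer than $4C_d$ of the $n_i$ residue classes of $m_i$.

For quadratic rational maps we ask only that $n_i\nmid k_i$ for $i=1,2$, and that $(n_1,n_2)\neq(2,2)$.

**1.4 Definition: Long Tails.** Fix $d$ and the periods. A statement holds *for long tails* if it holds:

i) for polynomials of prime degree, whenever $m_1$ is large enough;

ii) for other polynomials, whenever $m_1$ and all the differences $m_{i+1}-m_i$ are large enough;

iii) for rational maps, whenever $m_1$ is large enough and each $m_{i+1}$ is large enough in terms of $m_1,\dots,m_i$.

**Theorem A.** *Consider polynomials or rational maps whose degree is a power of $2$, or cubic polynomials. Fix the periods. Every non-resonant separated schema with these periods can be realized, and for long tails any two of its realizations are Galois conjugate.*

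*For arbitrary tails $m_1<\dots<m_r$ satisfying the non-resonance condition, one Galois orbit contains all but a fraction $O(d^{-m_1})$ of the realizations.*

This follows from two results valid in every prime power degree. Implied constants never depend on the tails.

**Theorem B.** *Fix $d=p^e$ and the periods. There is a proper algebraic subset $H\subset\mathcal M$, defined over $\mathbf Q$ and independent of the tails, with the following properties for every non-resonant separated schema with these periods.*

a) *The realizations outside $H$ lie in at most $(p-1)^{r-1}$ Galois orbits. For cubic polynomials they lie in at most one.*

b) *Each of these orbits has at least $\mathrm{const}\cdot d^{\,m_1+\dots+m_r}$ elements.*

c) *Each realization outside $H$ has a model which reduces to $z^d$ at some prime above $p$.*

**Theorem C.** *Fix $d=p^e$, the periods, and any proper algebraic subset $H\subset\mathcal M$ defined over $\mathbf Q$. Consider the non-resonant separated schemata with these periods.*

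a) *The number of realizations lies between two positive constant multiples of $d^{\,m_1+\dots+m_r}$. The fraction which lies in $H$ is $O(d^{-m_1})$.*

b) *For long tails no realization lies in $H$.*

**1.5 Caution.** Some restriction on the tails is to be expected. The two critical orbits of an odd cubic polynomial have the same type, and being odd is preserved by Galois conjugation.

We do not know whether the bound in Theorem B can be lowered to one for every odd $p$. We prove nothing about hyperbolic schemata, or about degrees which are not prime powers. The thresholds in Definition 1.4 are not made explicit.

The closest earlier results known to us concern one-parameter families. Goksel [G1] and Buff, Epstein and Koch [BEK] used Eisenstein's criterion at $p$ to prove Galois conjugacy for unicritical polynomials of prime power degree, with arbitrary tail and certain periods $n\le3$. For larger periods that method bounds the number of orbits by the number of factors of a Gleason polynomial modulo $p$ [G2]. The reduction of post-critically finite polynomials to the Frobenius map is due to Epstein [E]. We use these ideas, together with the equidistribution theorem of Yuan and Zhang [YZ], which for polynomials goes back to Favre and Gauthier [FG]. To them we add a criterion of Eisenstein type in several variables, and a way of passing from one $p$-adic residue class to all realizations, whatever their reduction.

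Section 2 deduces Theorem A. Section 3 explains the strategy and introduces an auxiliary variety, which is shown to be irreducible in Section 4. Sections 5 through 7 contain the $p$-adic analysis. Theorem C is proved in Section 8 and Theorem B in Section 9. Appendix A states the results we quote.

## 2. An Application to Parameter Space.

**2.1 Proof of Theorem A.** Apply Theorem C to the set $H$ of Theorem B, and note that $(p-1)^{r-1}=1$ when $p=2$. $\#$

The same argument describes the arithmetic of these points of $\mathcal M$ in every prime power degree.

**2.2 Corollary.** *Fix $d=p^e$ and the periods. For long tails, the realizations of a non-resonant separated schema form at most $(p-1)^{r-1}$ Galois orbits. The degree of the field of moduli of each realization lies between two positive constant multiples of $d^{\,m_1+\dots+m_r}$.*

**Proof.** That degree is the size of the Galois orbit. Use Theorems B and C. $\#$

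**2.3 Remark.** For long tails as in Theorem A, the schema determines every Galois invariant of a realization. For example, it determines the monodromy group of each iterate $f^{\circ n}$ as a permutation group. Moreover, an algebraic subset of $\mathcal M$ defined over $\mathbf Q$ contains either all of the realizations or none.

## 3. Strategy.

Some realizations reduce to $z^d$ modulo $p$. We group them into *clusters* according to the residues of their cycles, and show that the inertia group at $p$ has very few orbits on a suitable cluster. This leaves open whether different clusters are conjugate. In the rational case it says nothing about realizations with other reductions.

We therefore mark the cycles. This gives an irreducible variety $W$ which does not depend on the tails. On $W$ a single cluster is cut out by a $p$-adic open set, and it contains a definite proportion of all realizations. Equidistribution then forces every sufficiently generic Galois orbit to enter this open set.

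**3.1 Definition: The Marked Variety.** Let $V$ be the variety of maps $f=A/B$ of degree $d$ with
$$A=z^d+\sum_{j=1}^{d-1}a_jz^j,\qquad B=1+\sum_{j=1}^{d-1}b_jz^j .$$
In the polynomial case all $b_j$ are zero. Any map with two distinct fixed points can be conjugated into this form, so $V\to\mathcal M$ is dominant. Its fibres are finite, of bounded size. The finite critical points of $f$ are the zeros of the Wronskian
$$A'B-AB'=dz^{d-1}+\sum_{i}ia_iz^{i-1}+\sum_{j}(d-j)b_jz^{d+j-1}+\sum_{i,j}(i-j)a_ib_jz^{i+j-1},\tag{1}$$
where $1\le i,j\le d-1$.

Let $W\subset V\times\mathbf A^{3r}$ consist of the tuples $(f,c,z,y)$ such that:

- $c_1,\dots,c_r$ are distinct critical points;
- $z_i$ has exact period $n_i$ and multiplier different from 1, and the $z_i$ lie in different cycles;
- $y_i$ is a non-critical point with $y_i\ne z_i$ and $f(y_i)=f(z_i)$.

This is an affine variety over $\mathbf Q$. It is étale over $V$, hence smooth. Write $k=(k_1,\dots,k_r)$, and let $Z(k)\subset W$ be defined by
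$$f^{\circ k_i}(c_i)=y_i,\qquad i=1,\dots,r.\tag{2}$$

The point $y_i$ is not periodic, while its image is. Hence every point of $Z(k)$ gives a realization of the separated schema. Conversely, every realization arises in this way. Indeed, a post-critically finite map has $d+1$ distinct fixed points, its non-critical cycles are repelling, and the orbits of the $c_i$ avoid the fixed point $\infty$ because $n_i\geq2$.

Thus $Z(k)$ maps onto the set of realizations, Galois equivariantly and with bounded fibres. It is a finite set of algebraic points by A.1.

**3.2 Lemma.** *We have $|Z(k)|=O(q_1\cdots q_r)$. If $Y\subset W$ is closed and of dimension less than $r$, then $|Y\cap Z(k)|=O(q_2\cdots q_r)$.*

**Proof.** After clearing denominators, the $i$-th equation (2) has degree $O(q_i)$. Start with $W$ or $Y$. Cut each component of positive dimension by an equation which does not vanish identically on it, and repeat. Such an equation exists because $Z(k)$ is finite. Along any chain of components no equation is used twice. The claim now follows from Bézout's inequality, since $q_1$ is the smallest of the $q_i$. $\#$

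## 4. Moving the Marked Points.

Assume that $z^d$ has distinct cycles of periods $n_1,\dots,n_r$. This holds for non-resonant schemata once $C_d$ is large.

**4.1 Proposition.** *The variety $W$ is irreducible over $\mathbf C$.*

**Proof.** Every component of $W$ dominates $V$, so we may work over dense open sets.

**Step 1: The critical points.** Regard the Wronskian as a binary form of degree $r$. Let $V_1\subset V\times(\mathbf P^1)^r$ consist of the maps $f$ together with an ordering of the zeros of this form. It is finite and flat over $V$. In the polynomial case $V_1\cong\mathbf A^r$.

In the rational case, consider the tuple of transpositions
$$(12),(12),(13),(13),\dots,(1d),(1d).$$
It is fixed by the cube of each elementary braid, and these cubes induce all adjacent transpositions of the critical values. By A.2, the space of rational maps with $r$ distinct ordered critical values is therefore connected. It is also smooth, hence irreducible. Composing a generic such map with a Möbius transformation on the left puts it in $V$, in a unique way. It follows that $V_1$ is irreducible.

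**Step 2: The cycles.** The variety $V_1$ contains the line $\Lambda$ of maps $(z+w)^d-w^d$. Here the first $d-1$ critical points are at $-w$, and the remaining ones, if any, are at $\infty$.

We claim that $V_1$ is smooth along $\Lambda$. In the rational case, identify $f$ with the pencil spanned by $A$ and $B$. The linear terms of (1) show that the Wronskian map $V\to\mathbf P^r$ is étale at $w=0$. Translating $z$ gives the same for every $w$, which proves the claim.

Let $N$ be the product of the periods. Consider the smooth points of $V_1$ at which all fixed points of $f^{\circ N}$ are simple. Over this set, the choices of $(z_1,\dots,z_r)$ form a finite covering $V_2$. The line $\Lambda$ is the family $z^d+c$ with one marked fixed point. By A.3 the covering is connected over $\Lambda$. Hence $V_2$ is irreducible.

**Step 3: The points $y_i$.** Put $T_i=f^{-1}(f(z_i))-\{z_i\}$. These sets form coverings of a dense open subset of $V_2$. It is enough to find, for each $i$, monodromy which is transitive on $T_i$ and trivial on every other $T_j$. For $d=2$ there is nothing to prove, so let $d\geq3$.

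Choose a point of $V_2$ over $\Lambda$ at which $z_i$ is the finite critical point. Near it the coverings $T_j$ with $j\ne i$ are trivial. We restrict to nearby polynomials. After conjugating by a translation which moves $z_i$ to 0, they have the form
$$u\mapsto a+d\int_0^u\prod_{l=1}^{d-1}(s-x_l)\,ds,$$
with 0 of period $n_i$. At $x=0$ this periodicity equation has a simple root in $a$, because its derivative is congruent to 1 modulo $p$. Thus $x$ is a free local parameter. The set $T_i$ consists of the roots $u$ of
$$I(u,x)=\int_0^1\prod_{l=1}^{d-1}(su-x_l)\,ds .$$

This polynomial is homogeneous, has degree one in each $x_l$, and equals $\pm x_1\cdots x_{d-1}$ at $u=0$. A non-trivial factorization would therefore put two of the variables, say $x_1$ and $x_2$, in different factors. Then the coefficient of $x_3\cdots x_{d-1}$ would factor. But up to sign this coefficient is the non-degenerate quadratic form
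$$(x_1-u/2)(x_2-u/2)+u^2/12.$$
So $I$ is irreducible, and the monodromy of its roots is transitive. By homogeneity the loops involved can be taken arbitrarily close to $x=0$. $\#$

## 5. Lifts of Frobenius.

Fix an embedding $\overline{\mathbf Q}\subset\mathbf C_p$. Choose $\pi$ with $\pi^{p-1}=-p$, and normalize the valuation by $v(\pi)=1$. Let $K$ be the completion of $\mathbf Q_p^{\rm nr}(\pi)$, let $\mathcal O$ be its ring of integers, and let $\mathbf F=\overline{\mathbf F}_p$ be its residue field. A bar denotes reduction, and $[\gamma]$ denotes the Teichmüller lift of $\gamma\in\mathbf F$.

For a function $G(z)$, write $G^{[j]}(z)$ for the coefficient of $u^j$ in $G(z+u)$. Put
$$P_c(z)=\prod_{l=1}^r(z-c_l),$$
and let $\mu(c)$ be the coefficient of $z^{d-1}$ in $P_c$.

In this section we fix $\gamma\in\mathbf F^r$ with $\mu(\gamma)\ne0$. We consider the points $c$ with $\bar c=\gamma$, and use the coordinates $t_l=c_l-[\gamma_l]$.

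**5.1 Lemma.** *For each such $c$ there is exactly one $f\in V(\mathbf C_p)$ whose Wronskian is proportional to $P_c$ and whose coefficients $a_j,b_j$ all have positive valuation. These coefficients are given by series in $p\,\mathcal O[[t]]$. Moreover $f'=dQ$, where $Q\equiv P_c/\mu(c)\pmod p$.*

**Proof.** Put $ia_i=d\alpha_i$ and $(d-j)b_j=d\beta_j$. The numbers
$$\frac{(i-j)\,d}{i\,(d-j)},\qquad 1\le i,j\le d-1,$$
are divisible by $p$. By (1), the Wronskian divided by $d$ is therefore
$$z^{d-1}+\sum\alpha_iz^{i-1}+\sum\beta_jz^{d+j-1}$$
plus $p$ times an expression which is $p$-integral and quadratic in $(\alpha,\beta)$.

So proportionality to $P_c$ expresses each $\alpha_i$ or $\beta_j$ as a coefficient of $P_c/\mu(c)$, plus $p$ times an integral polynomial in $(\alpha,\beta)$. By contraction these equations have a unique integral solution, both in $\mathcal O[[t]]$ and for each given $c$. Since $p$ divides $d/i$ and $d/(d-j)$, this solution has the stated properties.

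It remains to see that $\alpha$ and $\beta$ must be integral when all $|a_j|,|b_j|<1$. Let $M$ be the largest of the numbers $|ia_i|$ and $|(d-j)b_j|$, and assume $M>0$. Every term in the double sum of (1) has modulus less than $M$. Hence some coefficient of the Wronskian has modulus exactly $M$. Since $P_c$ is integral and $\mu(c)$ is a unit, the coefficient of $z^{d-1}$ has modulus at least $M$. This forces $|d|\ge M$. $\#$

For this map and for integral $z$ we have two expansions,
$$f(z+u)-f(z)=\sum_{j\ge1}\frac dj\,Q^{[j-1]}(z)\,u^j=u^d+p\,u\,G(u),\tag{3}$$
where $Q^{[j]}(z)$ and the coefficients of $G$ are integral.

By (3), $f$ strictly decreases distances inside each residue disc. Every $\theta\in\mathbf F$ is periodic under $\theta\mapsto\theta^d$. Hence the residue disc of $\theta$ contains exactly one periodic point $z_\theta$, which has the same exact period as $\theta$. Again by contraction,
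$$z_\theta\in[\theta]+p\,\mathcal O[[t]],\qquad f(z_\theta)=z_{\theta^d}.$$

Put $x_i=c_i-z_{\gamma_i}$. Then $x_i\equiv t_i\pmod p$, so $\mathcal O[[x]]=\mathcal O[[t]]$.

**5.2 Lemma.** *Let $\theta_i=\gamma_i^{\,q_i}$. Then*
$$f^{\circ k_i}(c_i)-z_{\theta_i}=x_i^{\,q_i}+pR_i,$$
*where $R_i$ belongs to the ideal $(p,x_i^2)$ of $\mathcal O[[x]]$.*

**Proof.** Let $u_j=f^{\circ j}(c_i)-f^{\circ j}(z_{\gamma_i})$. By (3) we have $u_j\equiv x_i^{d^j}\pmod p$. For $j=k_i-1\geq1$ this gives $u_j\in(p,x_i^2)$ and $u_j^d\equiv x_i^{q_i}\pmod{p^2}$. Now apply (3) once more. $\#$

**5.3 Lemma.** *Suppose $P_\gamma(\theta)$ and $P_\gamma^{[p-1]}(\theta)$ are non-zero. The points $y\ne z_\theta$ with $f(y)=f(z_\theta)$ and $v(y-z_\theta)>1/2$ are given by $y=z_\theta+\pi w$. Here $w$ runs over $p-1$ units of $\mathcal O[[x]]$ whose constant terms have distinct residues, and*
$$w^{p-1}\equiv P_c(z_\theta)\big/P_c^{[p-1]}(z_\theta)\pmod\pi .$$

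**Proof.** Put $u=y-z_\theta$. We must solve
$$\sum_{j\geq1} Q^{[j-1]}(z_\theta)\,u^{j-1}/j=0,$$
in which $Q^{[0]}$ and $Q^{[p-1]}$ are units.

Suppose $p^s$ exactly divides $j$. Then $v(j)=(p-1)s\le j-1$, with equality only for $j=1$ and $j=p$. So if $v(u)>1$, the term $j=1$ dominates all others. Also $j-p\ge2(p-1)(s-1)$ for $j>p$. So if $1/2<v(u)<1$, the term $j=p$ dominates all others.

Hence $u=\pi w$ with $w$ a unit. Modulo $\pi$ the equation becomes $Q^{[0]}-Q^{[p-1]}w^{p-1}=0$, and Hensel's lemma applies. $\#$

## 6. An Eisenstein Criterion in Several Variables.

Each equation (2) is about to take the form $x_i^{q_i}=\pi\cdot(\text{unit})$. This alone is not enough, because two totally ramified extensions need not be linearly disjoint. The linear terms of the units decide the matter.

**6.1 Proposition.** *Let $1<q_1<\dots<q_r$ be powers of $p$, and let $u_1,\dots,u_r$ be units of $\mathcal O[[x_1,\dots,x_r]]$. Suppose that every minor of the $r\times(r+1)$ matrix with rows*
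$$\Big(1,\ \frac{\partial_1u_i}{u_i}(0),\ \dots,\ \frac{\partial_ru_i}{u_i}(0)\Big)$$
*is a unit. Then the system*
$$x_i^{\,q_i}=\pi\,u_i(x),\qquad i=1,\dots,r,\tag{4}$$
*has exactly $q_1\cdots q_r$ solutions in the open unit polydisc, and they are all conjugate over $K$.*

We need a measure of wild ramification. Every finite extension of $K$ is totally ramified. For finite extensions $K\subset L'\subset L$ and a uniformizer $s$ of $L$, put
$$\nu(L/L')=\sum_{\sigma\ne1}v\Big(\frac{\sigma s}{s}-1\Big),$$
the sum being over the $L'$-embeddings of $L$. In terms of the different $\mathfrak d$ and a uniformizer $s'$ of $L'$, this equals $v(\mathfrak d_{L/L'})+v(s)-v(s')$. Thus $\nu$ is additive in towers.

Every $x\in L^*$ is a power of $s$ times a unit of $\mathcal O_{L'}[s]$. Therefore
$$\nu(L/L')\le\sum_{\sigma\ne1}v\Big(\frac{\sigma x}{x}-1\Big).\tag{5}$$

**6.2 Lemma.** *If a finite extension $L$ of $K$ contains a solution of (4), then $\nu(L/K)\ge1/q_1$.*

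**Proof.** Let $N=[L:K]$, so that $\mathcal O_L/\pi=\mathbf F[s]/(s^N)$. The derivation $D=s\,d/ds$ of this ring does not decrease valuations. For a unit $w$ put
$$\delta(s^mw)=m+Dw/w.$$
This defines a homomorphism $L^*\to\mathcal O_L/\pi$ which kills $p$-th powers.

Let $g(X)=X^N+\pi h(X)$ be the Eisenstein polynomial of $s$. Then $\pi=-s^N/h(s)$. So $\delta(\pi)$ is the class of
$$N-sh'(s)/h(s)=sg'(s)/s^N,$$
an element of valuation $\nu(L/K)$.

Applying $\delta$ to (4) gives
$$\delta(\pi)+\sum_{l\ge2}\frac{\partial_lu_i}{u_i}(x)\,Dx_l=-\frac{\partial_1u_i}{u_i}(x)\,Dx_1,\qquad i=1,\dots,r.$$
This is a linear system for $\delta(\pi),Dx_2,\dots,Dx_r$ whose determinant is a unit. Since $v(Dx_1)\geq v(x_1)=1/q_1$, we obtain $v(\delta(\pi))\ge1/q_1$. $\#$

**Proof of Proposition 6.1.** We use induction on $r$, starting with the trivial case $r=0$. We also prove that every solution satisfies
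$$\nu(K(x)/K)\le 1/q_1+\dots+1/q_r .$$

Put $E_i=x_i^{q_i}-\pi u_i$ and $J=(\partial_lu_i(0))$. Let $J'$ be $J$ without its first row and column. Both determinants are units. Let $X$ be the set of solutions of (4). Let $X'$ be the set of solutions of the smaller system obtained by setting $x_1=0$ and dropping the first equation. The inductive hypothesis applies to $X'$.

**Step 1: Counting.** Modulo $\pi$ the $E_i$ form the regular sequence $x_i^{q_i}$. So $\mathcal O[[x]]/(E)$ is free over $\mathcal O$ of rank $q_1\cdots q_r$. At a solution the Jacobian matrix is $-\pi J$ plus terms of valuation greater than 1. Hence all solutions are simple and algebraic over $K$, and $|X|=q_1|X'|$.

**Step 2: A projection $X\to X'$.** Let $x$ and $x+\xi$ lie in the open polydisc, and put $\tau=\min_l v(\xi_l)$. Then
$$E_i(x+\xi)-E_i(x)=\xi_i^{\,q_i}-\pi\sum_lJ_{il}\xi_l+(\text{terms of valuation}>1+\tau).\tag{6}$$
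If $\tau\ge1/q_1$ and $i\ge2$, then $\xi_i^{q_i}$ can be absorbed in the last term, because $q_i-1>q_1$.

Given $x\in X$, put $x^*=(0,x_2,\dots,x_r)$ and $E'=(E_2,\dots,E_r)$. Then $v(E'(x^*))\ge1+1/q_1$. Consider the ball of vectors $\xi=(\xi_2,\dots,\xi_r)$ with $v(\xi)\geq1/q_1$. By (6), the map
$$\xi\mapsto\xi+(\pi J')^{-1}E'(x^*+\xi)$$
sends this ball to itself and strictly decreases distances. It has a fixed point over the discretely valued complete field $K(x)$, and no other.

Thus there is a unique $\rho(x)\in X'$ with $v(\rho(x)-x)\ge1/q_1$. The map $\rho$ is Galois equivariant.

**Step 3: The fibres.** Let $x$ and $x+\xi$ be different points of one fibre, so that $\tau\ge1/q_1$. The equations (6) with $i\ge2$ show that $v(\xi_1)=\tau$. They also show that, up to terms of valuation greater than $\tau$,
$$\sum_lJ_{1l}\xi_l=\lambda\xi_1,\qquad\text{where }\lambda=\det J/\det J'.$$
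The equation with $i=1$ then gives
$$v(\xi_1)=\frac1{q_1-1},\qquad \xi_1^{\,q_1-1}/\pi\equiv\lambda\tag{7}$$
modulo the maximal ideal.

Choose $\varpi$ with $\varpi^{q_1-1}=\pi$. Fix $x$, and label each point $\tilde x$ of its fibre by the residue of $(\tilde x_1-x_1)/\varpi$. By (7) the labels are distinct, and they are roots of $T^{q_1}=\bar\lambda T$. So each fibre has at most $q_1$ points. By Step 1 it has exactly $q_1$.

**Step 4: Transitivity.** Let $L'=K(\rho(x))$. Its degree over $K$ is a power of $p$. Hence some automorphism $\sigma$ over $L'$ multiplies $\varpi$ by a primitive $(q_1-1)$-th root of unity $\zeta$. This $\sigma$ preserves the fibre, and acts on the labels by an affine map with multiplier $\bar\zeta$. It therefore has an orbit of length at least $q_1-1$.

Consequently the absolute Galois group of $L'$ either is transitive on the fibre or fixes one of its points. A fixed point would be a solution of (4) in $L'$. This contradicts Lemma 6.2, since by induction
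$$\nu(L'/K)\le1/q_2+\dots+1/q_r<1/q_1.$$

So the fibre is one orbit over $L'$, and $X$ is one orbit over $K$. Finally, (5) and (7) give
$$\nu(K(x)/L')\le(q_1-1)\Big(\frac1{q_1-1}-\frac1{q_1}\Big)=\frac1{q_1},$$
which completes the induction. $\#$

## 7. Clusters.

**7.1 Definition: Good Residues.** Call $\gamma\in\mathbf F^r$ *adapted* if each $\gamma_i$ has exact period $n_i$ under $x\mapsto x^d$, and the $\gamma_i$ lie in different cycles. Put $\theta_i=\gamma_i^{q_i}$. This depends only on $k_i$ modulo $n_i$. Since $n_i\nmid k_i$, the $2r$ elements $\gamma_i,\theta_i$ are distinct.

Over $\mathbf F_p$ define
$$U(z,c)=\frac{P_c(z)}{P_c^{[p-1]}(z)},\qquad g_l=\frac{1}{U}\frac{\partial U}{\partial c_l}.$$
An adapted $\gamma$ is *good* if $\mu(\gamma)\ne0$, every $P_\gamma^{[p-1]}(\theta_i)$ is non-zero, and every minor of the matrix with rows
$$\big(1,\ g_1(\theta_i,\gamma),\ \dots,\ g_r(\theta_i,\gamma)\big)$$
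is non-zero.

**7.2 Lemma.** *If $C_d$ is large enough, every non-resonant schema has a good $\gamma$. For polynomials of prime degree and for quadratic rational maps, every adapted $\gamma$ is good.*

**Proof.** First regard the $c_l$ as indeterminates. Then $P_c^{[p-1]}(c_l)$ is the elementary symmetric function of degree $r-p+1$ in the $r-1$ differences $c_l-c_j$. It is non-zero, since $p-1\le r$.

Hence $g_l$, as a function of $z$, has a pole at $c_l$ and at no other $c_j$. So $1,g_1,\dots,g_r$ are linearly independent over $\mathbf F_p(c)$. It follows that no minor vanishes identically when the $\theta_i$ are independent variables as well.

Thus there is a non-zero polynomial $\Pi(\theta,\gamma)$, depending only on $d$ and the case, such that an adapted $\gamma$ is good whenever $\Pi\neq0$. Let $D$ bound its degree in each variable.

Let $\ell_i$ be the distance from $k_i$ to $n_i\mathbf Z$, so that $C_d/2\le\ell_i\le n_i/2$. On the field with $d^{n_i}$ elements, one of $\theta_i,\gamma_i$ is the $d^{\ell_i}$-th power of the other. Substitute these relations in $\Pi$. If $d^{\ell_i}>D$ for all $i$, distinct monomials remain distinct. We obtain a non-zero polynomial of degree at most $2Dd^{n_i/2}$ in the $i$-th remaining variable.

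It vanishes on a proportion at most $\sum 2Dd^{-n_i/2}$ of the product of these fields. The proportion of points which are not adapted also tends to zero as $C_d\to\infty$. This proves the first statement.

For polynomials of degree $p$ we have $\mu=P^{[p-1]}=1$ and $g_l=1/(c_l-z)$. A non-zero combination of $s$ of the functions $1,g_1,\dots,g_r$ has at most $s-1$ finite zeros. So no minor vanishes.

For quadratic rational maps we have $\mu=P^{[1]}=c_1+c_2$. With $h=(z+c_2)/(z+c_1)$ we find $g_1=h/\mu$ and $g_2=1/(h\mu)$. The values $h(\theta_1),h(\theta_2)$ are distinct and non-zero. In characteristic 2 their squares are distinct too, so again no minor vanishes. An adapted $\gamma$ exists because $(n_1,n_2)\ne(2,2)$. $\#$

**7.3 Definition.** The *cluster* $X(\gamma,k)$ is the set of points of $Z(k)$ at which, for all $i$ and $j$,
$$v(a_j)>0,\quad v(b_j)>0,\quad v(z_i-[\theta_i])>0,\quad v(y_i-z_i)>1/2.\tag{8}$$

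**7.4 Proposition.** *Let $\gamma$ be good. The cluster has $(p-1)^r q_1\cdots q_r$ points. The inertia group at $p$ divides it into $(p-1)^{r-1}$ orbits of equal size. On the cluster, all the valuations in (8) are at least 1, and every regular function on $W$ has a bound independent of $k$.*

**Proof.** At a point of the cluster, $f$ has good reduction $z^d$. Hence $\bar c_i^{\,q_i}=\bar y_i=\theta_i$, and so $\bar c=\gamma$. By Section 5, $f$ is the map of Lemma 5.1, $z_i=z_{\theta_i}$, and $y_i=z_i+\pi w_i$ for one of the $p-1$ series $w_i$ of Lemma 5.3.

Fix one of the $(p-1)^r$ choices of $(w_1,\dots,w_r)$. By Lemma 5.2 the equations (2) become
$$x_i^{\,q_i}=\pi u_i(x),\qquad u_i=w_i-(p/\pi)R_i .$$
Modulo $\pi$, the series $u_i$ and $w_i$ have the same constant and linear terms, and $w_i^{p-1}\equiv U(\theta_i,\gamma+x)$. Therefore $(\partial_lu_i/u_i)(0)$ reduces to $-g_l(\theta_i,\gamma)$. Proposition 6.1 gives $q_1\cdots q_r$ solutions, all conjugate over $K$.

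Each solution is a point of $W$. Indeed, the following quantities are units:

- the resultant of $A$ and $B$, and the values of $B$ at integral points;
- the differences of distinct $c_i$, and of distinct points of the marked cycles;
- the multipliers of those cycles minus one;
- the numbers $(y_i-z_i)/\pi$ and $f'(y_i)/d$.

All coordinates are integral, and the functions inverted in the definition of $W$ have fixed valuations. This gives the asserted bounds.

Finally, the inertia group preserves the cluster. An element of it which multiplies $\pi$ by a $(p-1)$-th root of unity $\zeta$ multiplies all the residues of $(y_i-z_i)/\pi$ by $\bar\zeta$. Every such $\zeta$ occurs. So the $(p-1)^r$ classes are joined in groups of $p-1$. $\#$

For cubic polynomials two orbits remain. A Frobenius element can be made to exchange them.

**7.5 Lemma.** *For cubic polynomials, if $C_3$ is large enough, a good $\gamma$ can be chosen so that the cluster lies in one Galois orbit.*

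**Proof.** Let $F_i$ be the field with $3^{n_i}$ elements. Let $F=F_1F_2$, with quadratic character $\chi$.

The two inertia orbits are distinguished by the residue of $(y_1-z_1)(y_2-z_2)/(-3)$. This residue is a square root of $\Delta=P_\gamma(\theta_1)P_\gamma(\theta_2)$. An element of $\mathrm{Gal}(\overline{\mathbf Q}_3/\mathbf Q_3)$ which induces $x\mapsto x^{|F|}$ on residues preserves the cluster. If $\chi(\Delta)=-1$, it exchanges the two orbits. So it is enough to find an adapted $\gamma$ with $\chi(\Delta)=-1$.

Note that the proportion of adapted pairs in $F_1\times F_2$ tends to 1 as $C_3\to\infty$. The indices 1 and 2 play symmetric roles in what follows.

Let $\eta\in F_1$ satisfy $\eta^{q_2}=\gamma_1$. Since $\chi$ is invariant under Frobenius,
$$\chi(\Delta)=\chi(-1)\,\chi(\theta_1-\gamma_1)\,\chi(\theta_2-\gamma_2)\,\chi\big((\gamma_2-\theta_1)(\gamma_2-\eta)\big).$$
If $\gamma_1$ generates $F_1$, then $\theta_1$ and $\eta$ are conjugate over $F_2$ exactly when $\gcd(n_1,n_2)$ divides $k_1+k_2$.

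*Case 1: $\gcd(n_1,n_2)$ divides $k_1+k_2$.* The last factor equals 1 for adapted pairs. The degrees $[F:F_1]$ and $[F:F_2]$ are coprime, so we may assume that the first is odd. Then $\chi$ restricts to the quadratic character of $F_1$.

Since $n_1\nmid2k_1$, the kernel of the additive map $\gamma_1\mapsto\theta_1-\gamma_1$ has at most $|F_1|^{1/3}$ elements. Its image thus has at least $|F_1|^{2/3}$. The sum of $\chi$ over this image has modulus at most $|F_1|^{1/2}$, by A.4. So $\chi(\theta_1-\gamma_1)$ takes each sign for about half of the $\gamma_1$. Fix a generator $\gamma_2$ of $F_2$, and choose $\gamma_1$ accordingly.

*Case 2: it does not.* We may assume $n_1\le n_2$. Let $T$ be the sum of $\chi(\Delta)$ over the generators $\gamma_1$ of $F_1$ and all $\gamma_2\in F_2$. By the Cauchy–Schwarz inequality,
$$|T|^2\le|F_2|\sum_{\gamma_1,\gamma_1'}\Big|\sum_{\gamma_2}\chi\big((\gamma_2-\theta_1)(\gamma_2-\eta)(\gamma_2-\theta_1')(\gamma_2-\eta')\big)\Big|.$$

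Suppose $\gamma_1$ and $\gamma_1'$ are not conjugate over $\mathbf F_3$. The norm to $F_2$ of the polynomial inside $\chi$ is then square-free, of degree at most $4n_1$. By A.4 the inner sum is at most $4n_1|F_2|^{1/2}$. Hence
$$|T|^2\le|F_1|^2|F_2|^2\big(n_1|F_1|^{-1}+4n_1|F_2|^{-1/2}\big).$$
The last factor tends to zero as $C_3\to\infty$. So both signs occur on adapted pairs. $\#$

We now fix $C_d$ so that Lemmas 7.2 and 7.5 hold.

## 8. Avoiding a Subvariety.

**Proof of Theorem C.** Let $Y\subset W$ be the preimage of $H$. It is defined over $\mathbf Q$ and has dimension less than $r$. Part a) follows from Lemma 3.2, Lemma 7.2 and Proposition 7.4. We prove b) according to the cases of Definition 1.4.

*Rational maps.* Since $y_i$ is not periodic, at a given point of $W$ the equation $f^{\circ k_i}(c_i)=y_i$ holds for at most one value of $k_i$. So for large $k_1$, the first equation (2) vanishes identically on no component of $Y$, and it lowers the dimension. Fix such a $k_1$. For large $k_2$ the second equation lowers the dimension again. After $r$ steps nothing is left.

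*Polynomials.* Take a point of $Z(k)$. The $c_i$ are integral, as observed in [E]. Indeed, suppose $R=\max|c_i|>1$. Then $|a_j|<R^{d-j}$, because $p$ divides $d/j$. Hence $|f(z)|=|z|^d$ for $|z|\geq R$, and the largest critical point escapes.

So Section 5 applies with $\gamma=\bar c$. Each residue disc contains just one periodic point, and $\bar y_i=\bar z_i$. It follows that $\gamma$ is adapted and $z_i=z_{\theta_i}$.

Put $u=y_i-z_i$. The second expansion in (3) gives $v(u)\ge(p-1)/(d-1)$. Since $Q(z_i)$ is a unit, the first gives $v(u)\le1$, as in Lemma 5.3.

If $d=p$, then $v(u)=1$ and $\gamma$ is good, so our point lies in a cluster. It therefore has at least $q_1\cdots q_r$ Galois conjugates. By Lemma 3.2 they cannot all lie in $Y$ when $q_1$ is large. Since $Y$ is defined over $\mathbf Q$, none of them does.

For general $d$, note that if the left side of (3) has valuation at most 1, then that valuation equals $d\,v(u)$. Applying this backwards along the tail gives
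$$\frac1{dq_i}\le v(t_i)=v(x_i)\le\frac1{q_i}.$$

Choose a non-zero polynomial $h(c)$ with coprime integer coefficients which vanishes on $Y$, and let $D$ be its degree. Suppose that $q_1>D$ and $q_{i+1}>dDq_i$ for all $i$. Then the monomials in $t$ of degree at most $D$ have distinct valuations, all less than 1.

In the expansion of $h$ in powers of $t$, some coefficients are units, and the others have valuation at least 1. So one term dominates all the rest, and $h(c)\ne0$. $\#$

## 9. Coda.

We now prove Theorem B. There are finitely many non-resonant classes of $k$ modulo the periods, so we may fix one of them. Choose a good $\gamma$ for this class. For cubic polynomials choose it as in Lemma 7.5. The elements $\theta_i$ are now independent of $k$.

**9.1 A test function.** Let $W^{\rm an}$ be the Berkovich space of $W$ over $\mathbf Q_p$. Let $F$ be a finite unramified extension of $\mathbf Q_p$ which contains the $[\theta_i]$.

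On $W_F^{\rm an}$ the strict inequalities (8) define an open set. By Proposition 7.4, one compact subset of it contains the clusters $X(\gamma,k)$ for all $k$. Choose a continuous non-negative function which equals 1 on this compact set and has compact support in the open set.

The sum of its translates under $\mathrm{Gal}(F/\mathbf Q_p)$ descends to a continuous function $\phi\geq0$ on $W^{\rm an}$ with compact support. For every $k$ it has two properties:

i) $\phi\ge1$ on $X(\gamma,k)$;

ii) every point of $Z(k)$ at which $\phi\ne0$ is Galois conjugate to a point of $X(\gamma,k)$.

By Proposition 4.1, the equidistribution theorem A.5 applies to $W$. Let $\omega$ be the measure it provides on $W^{\rm an}$.

**9.2 Lemma.** *We have $\int\phi\,d\omega>0$.*

**Proof.** Choose proper closed subsets $Y_1\subset Y_2\subset\cdots$ of $W$ over $\mathbf Q$ such that every proper closed subset over $\mathbf Q$ lies in one of them.

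Fix $j$. By Lemma 3.2 and Proposition 7.4, the cluster $X(\gamma,k)$ is not contained in $Y_j$ once $k_1$ is large. Choose such a $k$, and a point $w_j$ of the cluster outside $Y_j$. The sequence $(w_j)$ is generic.

The Galois orbit of $w_j$ lies in $Z(k)$, so it has $O(q_1\cdots q_r)$ elements. At least $q_1\cdots q_r$ of them belong to the cluster. By i), the averages of $\phi$ over these orbits are bounded below by a positive constant. They converge to $\int\phi\,d\omega$. $\#$

**9.3 Proof of Theorem B.** For each $k$ in our class, take the points of $Z(k)$ which are not Galois conjugate to any point of $X(\gamma,k)$. Let $\mathcal E$ be the union of these sets. It is Galois invariant, and $\phi$ vanishes on it by ii).

If $\mathcal E$ were Zariski dense in $W$, it would contain a generic sequence. Then A.5 would give $\int\phi\,d\omega=0$, contradicting Lemma 9.2. So the closure of $\mathcal E$ has dimension less than $r$.

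Let $H$ be the closure in $\mathcal M$ of the images of these sets $\mathcal E$, one for each class of $k$. It is a proper algebraic subset defined over $\mathbf Q$.

Every realization outside $H$ is Galois conjugate to the image of a point of the cluster $X(\gamma,k)$. Statement a) follows from Proposition 7.4 and Lemma 7.5. Statement b) follows from Proposition 7.4, since $Z(k)\to\mathcal M$ has bounded fibres. Statement c) follows from (8). $\#$

## Appendix A: Quoted Results.

**A.1. Rigidity** (Thurston; see [DH]). *Up to conjugacy, there are only finitely many post-critically finite rational maps of a given degree whose post-critical set has a given cardinality greater than four. Each has a model over $\overline{\mathbf Q}$.*

**A.2. Simple coverings** (Clebsch, Hurwitz; see [F, §1]). *Consider the tuples of $2d-2$ transpositions which generate the symmetric group on $d$ letters and have product 1, taken up to simultaneous conjugation. The braid group acts transitively on them.*

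**A.3. Periodic points** (Bousch [B] for $d=2$; Lau and Schleicher [LS], Morton [Mo]). *Let $f_c(z)=z^d+c$. For every $N$, the Galois group of $f_c^{\circ N}(z)-z$ over $\mathbf C(c)$ consists of all permutations of the roots which commute with $f_c$.*

**A.4. Character sums** (Gauss, Weil; see [LN, Chapter 5]). *Let $\chi$ be the quadratic character of a finite field $F$ of odd order. The sum of $\chi$ over an additive subgroup has modulus at most $|F|^{1/2}$. If $g\in F[X]$ is square-free of degree $D\geq1$, then*
$$\Big|\sum_{x\in F}\chi(g(x))\Big|\le(D-1)|F|^{1/2}.$$

The first bound follows by expanding the indicator function of the subgroup in additive characters and estimating the resulting Gauss sums.

**A.5. Equidistribution** (Yuan and Zhang [YZ, §6.3]). A sequence of algebraic points of a variety is *generic* if every proper closed subset contains only finitely many of its terms.

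*Let $W$ be a smooth irreducible quasi-projective variety over $\mathbf Q$ which parametrizes a family of rational maps of degree $d\geq2$. Suppose that the map from $W$ to moduli space is generically finite onto its image, and that this image is not contained in the flexible Lattès locus.*

*Then for each prime $p$ there is a measure $\omega$ on the Berkovich space $W^{\rm an}$ over $\mathbf Q_p$ with the following property. For every generic sequence of post-critically finite parameters $w_j\in W(\overline{\mathbf Q})$, and every continuous function $\phi$ with compact support, the average of $\phi$ over the Galois orbit of $w_j$ tends to $\int\phi\,d\omega$.*

## References.

[B] T. Bousch, Sur quelques problèmes de dynamique holomorphe; Thesis, Université de Paris-Sud, 1992.

[BEK] X. Buff, A. Epstein and S. Koch, Rational maps with a preperiodic critical point; arXiv:1806.11221.

[DH] A. Douady and J. Hubbard, A proof of Thurston's topological characterization of rational functions; Acta Math. 171 (1993), 263–297.

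[E] A. Epstein, Integrality and rigidity for postcritically finite polynomials; Bull. London Math. Soc. 44 (2012), 39–46.

[F] W. Fulton, Hurwitz schemes and irreducibility of moduli of algebraic curves; Ann. of Math. 90 (1969), 542–575.

[FG] C. Favre and T. Gauthier, Distribution of postcritically finite polynomials; Israel J. Math. 209 (2015), 235–292.

[FKKPS] W. Floyd, D. Kim, S. Koch, W. Parry and E. Saenz, Realizing polynomial portraits; arXiv:2105.10055.

[G1] V. Goksel, On the orbit of a post-critically finite polynomial of the form $x^d+c$; Funct. Approx. Comment. Math. 62 (2020), 95–104.

[G2] V. Goksel, A note on Misiurewicz polynomials; J. Théor. Nombres Bordeaux 32 (2020), 373–385.

[LN] R. Lidl and H. Niederreiter, Finite Fields; Cambridge University Press, 1997.

[LS] E. Lau and D. Schleicher, Internal addresses in the Mandelbrot set and irreducibility of polynomials; Stony Brook IMS Preprint 1994/19.

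[M] J. Milnor, Arithmetic of unicritical polynomial maps; arXiv:1203.5447.

[Mo] P. Morton, Galois groups of periodic points; J. Algebra 201 (1998), 401–428.

[P] A. Poirier, Coexistence of critical orbit types in sub-hyperbolic polynomial maps; arXiv:math/9406230.

[YZ] X. Yuan and S.-W. Zhang, Adelic Line Bundles on Quasi-Projective Varieties; Annals of Mathematics Studies, Princeton University Press; arXiv:2105.13587.
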